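\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\bigskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title{\bf On isospectral lens spaces of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda showed that two lens spaces can have the same Laplace spectrum without being isometric. We ask for which prime orders $p$ of the fundamental group this happens in a fixed dimension. Using Laurent's theorem on torsion points, we prove that each dimension has a finite set $\cK$ of totally imaginary number fields such that, for large $p$,
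$$ \hbox{such a pair exists}\iff \hbox{$p$ has a prime divisor of degree one in a field of $\cK$.} $$
Hence, in every dimension, the spectrum classifies the lens spaces of order $p$ for a set of primes of positive density. In dimension $5$ it does so for all but finitely many primes. In dimension $19$ it fails for every prime $p>13$ with $p\equiv1 \pmod{12}$. We also obtain a rigidity theorem for composite orders.
\end{abstract}

\noindent{\bf AMS (MOS) Subject Classifications:} primary 58J53; secondary 11R18, 11R45, 53C20.

\section{Introduction}

Lens spaces are a standard test case in inverse spectral geometry, since their spectra can be written down explicitly (see the surveys \cite{LMR19}, \cite{LL24}). Ikeda \cite{I80a} asked whether a spherical space form is determined by its spectrum among all spherical space forms, and then found counterexamples among lens spaces \cite{I80b}. The problem that remains is to say for which dimensions $2n-1$, and which orders $q$ of the fundamental group, such examples exist. We call $q$ {\it exceptional} if they do, and {\it rigid} if they do not. Our main result describes the exceptional primes in each dimension, up to a finite set (Theorem \ref{main}).

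The earlier results are as follows (definitions are in \S\ref{basics}).
\begin{itemize}
\item For $n=2$, every $q$ is rigid \cite{IY79}, \cite{Y80}. For general $n$, the orders with $\varphi(q)\le6$ are rigid \cite{AL24}.
\item A prime $p\ge11$ is exceptional for $n=(p-5)/2$ \cite{I80b}. An exceptional $q$ remains so when $n$ is increased by a multiple of $\varphi(q)/2$ \cite{LL24}, \cite{AL24}. Neither construction gives infinitely many orders in one dimension.
\item Lauret, Miatello and Rossetti \cite{LMR16} found infinitely many exceptional orders for $n=3$, and DeFord and Doyle \cite{DD14} extended their construction. These orders have the form $r^2t$ with $r>2$, so none is prime.
\end{itemize}
Lauret \cite{L17} computed all the examples of small order in low dimensions, and noted that a classification appears difficult already for $n=3$. As far as we know, there was no $n\ge3$ for which infinitely many rigid orders were known, and no $n$ for which infinitely many exceptional primes were known.

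We show that the exceptional primes have a density $\delta_n$, and that
$$ \delta_n<1\quad\hbox{for all $n$}, \qquad \delta_3=0,\qquad \delta_n\ge{1\over4}\quad\hbox{for $n=10,16,22,\ldots$}. $$
The starting point is the method by which Marshall and Waldron \cite{MW16} counted harmonic frames. They turn an unexpected equivalence into a torsion point on a fixed variety, and then apply Laurent's theorem \cite{L84}. Our argument runs as follows.
\begin{itemize}
\item An isospectral pair gives a torsion point on one of finitely many varieties. Its exponents are the ratios of the parameters of the lens spaces.
\item Laurent's theorem gives linear relations between these ratios, and so polynomial equations for the parameters modulo $p$.
\item For large $p$, the solutions lift to finitely many fields of characteristic zero.
\item If the algebraic numbers in such a field can be embedded in $\RR$, then an asymptotic expansion along the torsion coset recovers the parameters.
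\item A prime whose Frobenius class is that of complex conjugation only meets fields of this kind.
\end{itemize}

These steps occupy \S\ref{torsion}--\S\ref{real}. In \S\ref{examples} we construct infinitely many exceptional primes in dimension $19$. In \S\ref{five} we show that dimension $5$ has only finitely many. The last section treats composite orders. We do not compute the bound beyond which our description applies, nor do we list the number fields involved when $n\ge4$.

\section{Lens spaces}\label{basics}

Fix $n\ge2$, and write
$$ \xi=\xi_q:=e^{2\pi i/q},\qquad c(x):=x+x^{-1}. $$
For $s\in(\ZZ_q^*)^n$, the {\bf lens space} $L(q;s)$ is the quotient of the round unit sphere in $\CC^n$ by the group generated by ${\rm diag}(\xi^{s_1},\ldots,\xi^{s_n})$. We call $q$ its {\bf order}. The spectrum always means that of the Laplacian on functions. It determines the dimension and the volume, and hence $n$ and $q$.

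Two $n$--tuples $s,s'$ of units of a commutative ring are {\bf equivalent}, written $s\sim s'$, if one is obtained from the other by permuting the entries, changing the signs of some entries, and multiplying all the entries by a unit. We use two classical facts (see \cite[\S2]{LL24}).
\begin{itemize}
\item $L(q;s)$ and $L(q;s')$ are isometric if and only if $s\sim s'$.
\item They are isospectral if and only if $\Phi_{q,s}=\Phi_{q,s'}$, where
\begin{equation}\label{Phi}
\Phi_{q,s}(X):=\sum_{h\in\ZZ_q}\prod_{j=1}^n{1\over X-c(\xi^{hs_j})}\in\QQ(X).
\end{equation}
\end{itemize}
The second is the formula of \cite[Theorem 3.2]{IY79} for the generating function of the spectrum, written in the variable $X=z+z^{-1}$.

To allow for repeated entries, we define a {\bf type} to be two lists of positive integers
$$ \tau=(m_1,\ldots,m_k;\,m'_1,\ldots,m'_{k'}), $$
each with sum $n$. A {\bf pair of type} $\tau$ over a ring consists of units $s_1,\ldots,s_k$ and $s'_1,\ldots,s'_{k'}$ with $s_i\ne\pm s_j$ and $s'_i\ne\pm s'_j$ for $i\ne j$. We identify it with the pair $(s,s')$ of $n$--tuples in which $s_j$ occurs $m_j$ times and $s'_j$ occurs $m'_j$ times. Up to signs and order, every pair of $n$--tuples has this form, and there are finitely many types. Over $\ZZ_q$, let
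$$ P_s(X):=\sum_{i=1}^k\prod_{j=1}^k\bigl(X-c(\xi^{s_j/s_i})\bigr)^{-m_j}, $$
and define $P_{s'}$ in the same way.

The next lemma is essentially known. Computations of this kind with the poles of (\ref{Phi}) are made in \cite{IY79} and \cite{DD14}, and the second part is observed in \cite{L17}.

\begin{lemma}\label{poles}
Let $(s,s')$ be a pair of type $\tau$ over $\ZZ_q$, $q\ge3$.
\begin{enumerate}
\item If $L(q;s)$ and $L(q;s')$ are isospectral, then $P_s-P_{s'}$ has no pole at $c(\xi)$. The converse holds if $q$ is prime.
\item If $L(q;s)$ and $L(q;s')$ are isospectral, then so are $L(p;s)$ and $L(p;s')$, for every prime $p|q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of (\ref{Phi}) with a pole at $c(\xi)$ are those with $h=\pm1/s_i$. Thus $\Phi_{q,s}-2P_s$ has no pole there. If $q$ is prime, then the principal part of $\Phi_{q,s}$ at $2$ is $(X-2)^{-n}$, and its other poles are Galois conjugates of $c(\xi)$. Since $\Phi_{q,s}$ has rational coefficients and vanishes at infinity, it is determined by its principal part at $c(\xi)$. This gives the first part.

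The poles of the $h$--th term are at points $c(\eta)$, where $\eta$ has the same order as $\xi^h$. Hence $\Phi_{p,s}$ is the sum of the principal parts of $\Phi_{q,s}$ at the points $c(\eta)$ with $\eta^p=1$. This gives the second part.
\end{proof}

\section{The exceptional primes}

A number field is {\bf totally imaginary} if it has no embedding in $\RR$. A prime $p$ has a {\bf divisor of degree one} in a number field $k$ if there is a ring homomorphism $\cO_k\to\FF_p$, where $\cO_k$ is the ring of integers.

\begin{theorem}\label{main}
For each $n\ge2$, there is a finite set $\cK_n$ of totally imaginary number fields such that the following are equivalent for all sufficiently large primes $p$.
\begin{enumerate}
\item There are isospectral lens spaces of dimension $2n-1$ and order $p$ which are not isometric.
\item The prime $p$ has a divisor of degree one in some field of $\cK_n$.
\end{enumerate}
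The set of these primes has a natural density $\delta_n$, which is rational, and $\delta_n<1$.
\end{theorem}

A spherical space form which is isospectral to a lens space of prime order $p$ has fundamental group of order $p$, and so is a lens space. Thus, for a rigid prime, the answer to Ikeda's question is yes for every lens space of that order. In particular, there are then no families of non-isometric lens spaces isospectral on all forms, whose determination for each $n$ and $q$ is a problem recorded in \cite{LMR19}.

There are two parts to the proof of Theorem \ref{main}, which is completed at the end of \S\ref{real}.
\begin{enumerate}
\item We show that the isospectral pairs of large prime order are reductions of finitely many pairs defined in characteristic zero. This produces $\cK_n$ and the equivalence of the two conditions (Proposition \ref{criterion}).
\item We show that no field of $\cK_n$ has a real embedding (Proposition \ref{realrigid}).
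\end{enumerate}

\section{Torsion points and isospectral lens spaces}\label{torsion}

Fix a type $\tau$. Consider the torus $(\CC^*)^N$ with coordinates
$$ x=\bigl(x_0,\ (x_{ij})_{i\ne j\le k},\ (x'_{ij})_{i\ne j\le k'}\bigr), $$
and put $x_{ii}=x'_{ii}:=x_0$. Let
\begin{equation}\label{Pdef}
P(X):=\sum_{i=1}^k\prod_{j=1}^k\bigl(X-c(x_{ij})\bigr)^{-m_j},\qquad
P'(X):=\sum_{i=1}^{k'}\prod_{j=1}^{k'}\bigl(X-c(x'_{ij})\bigr)^{-m'_j}.
\end{equation}
The function
$$ \bigl(P(X)-P'(X)\bigr)\bigl(X-c(x_0)\bigr)^n\prod_{i\ne j}\bigl(X-c(x_{ij})\bigr)^{m_j}\prod_{i\ne j}\bigl(X-c(x'_{ij})\bigr)^{m'_j} $$
is a polynomial in $X$. Its first $n$ Taylor coefficients at $X=c(x_0)$ are Laurent polynomials in $x$. Let $V_\tau\subset(\CC^*)^N$ be their common zero set. We call $x$ {\bf admissible} if $c(x_{ij})\ne c(x_0)$ and $c(x'_{ij})\ne c(x_0)$ for $i\ne j$. For admissible $x$,
\begin{equation}\label{Vmeaning}
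x\in V_\tau\iff P-P'\hbox{ has no pole at }c(x_0).
\end{equation}

The {\bf ratio vector} of a pair of type $\tau$ is
$$ r=r(s,s'):=\bigl(1,\ (s_j/s_i)_{i\ne j},\ (s'_j/s'_i)_{i\ne j}\bigr). $$
Functions are applied to it coordinatewise. Over $\ZZ_q$, the torsion point $\xi^r$ is admissible, and by Lemma \ref{poles} it lies on $V_\tau$ if the lens spaces are isospectral.

For a subgroup $\Lambda\subset\ZZ^N$, let $T_\Lambda:=\{x:x^\lambda=1,\ \forall\lambda\in\Lambda\}$. We write $\Lambda\cdot r=0$ if $\lambda\cdot r=0$ for all $\lambda\in\Lambda$.

\begin{theorem}[Laurent \cite{L84}]\label{Laurent}
Let $V$ be an algebraic subset of $(\CC^*)^N$. There are finitely many cosets $\eta T_\Lambda\subset V$, with $\eta$ a torsion point, which together contain every torsion point of $V$.
\end{theorem}

Choose such cosets for every $V_\tau$. This gives a finite list of pairs $(\tau,\Lambda)$, which depends only on $n$. Let $e$ be a common multiple of the orders of all the points $\eta$.

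\begin{lemma}\label{coset}
Suppose that a pair of type $\tau$ over $\ZZ_q$, $q\ge3$, gives isospectral lens spaces, and that $p$ is a prime dividing $q$ but not $e$. Then there is a $(\tau,\Lambda)$ in the list with
$$ \xi^rT_\Lambda\subset V_\tau,\qquad \Lambda\cdot r\equiv0\pmod p. $$
If $q=p$, then $T_\Lambda\subset V_\tau$.
\end{lemma}

\begin{proof}
The point $\xi^r$ lies in one of the cosets $\eta T_\Lambda$, which then equals $\xi^rT_\Lambda$. For $\lambda\in\Lambda$, we have $\xi^{e\lambda\cdot r}=\eta^{e\lambda}=1$. Hence $q$ divides $e\lambda\cdot r$, and $p$ divides $\lambda\cdot r$. If $q=p$, this says that $\xi^r\in T_\Lambda$.
\end{proof}

The equations $\Lambda\cdot r=0$ do not depend on $p$, so their solutions can be lifted to characteristic zero. We use the following standard form of this principle. For a finitely generated domain $B$ of characteristic zero, let $k_B$ be the algebraic closure of $\QQ$ in the field of fractions $K_B$. This is a number field.

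\begin{lemma}\label{lift}
Let $R$ be a finitely generated commutative ring.
\begin{enumerate}
\item There are finitely many homomorphisms $R\to B$, to finitely generated domains of characteristic zero with $\cO_{k_B}\subset B$, such that for large $p$ every homomorphism $R\to\FF_p$ factors through one of them.
\item Let $B$ be such a domain, and $0\ne d\in B$. If $p$ is large and has a divisor of degree one in $k_B$, then there is a homomorphism $B\to\FF_p$ which does not vanish at $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $R\neq0$ and that the first part holds for every proper quotient of $R$. If $ab=0$ with $a,b\ne0$, then a homomorphism to a field factors through $R/(a)$ or $R/(b)$. If $R$ is a domain of positive characteristic, then it has no homomorphism to $\FF_p$ for large $p$. Otherwise, choose $a\ne0$ with $\cO_{k_R}\subset R[1/a]$. Then a homomorphism to a field factors through $R[1/a]$ or $R/(a)$. This proves the first part.

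The generic fibre of ${\rm Spec}\,B[1/d]\to{\rm Spec}\,\cO_{k_B}$ is geometrically integral, because $k_B$ is algebraically closed in $K_B$. Hence so are all but finitely many closed fibres \cite[9.7.7]{G66}. These have bounded dimension and degree, so by the Lang--Weil estimate \cite{LW54} they have rational points when the residue field is large.
\end{proof}

For $(\tau,\Lambda)$ in the list, let $R_{\tau,\Lambda}$ be the ring obtained from the polynomial ring $\ZZ[s_1,\ldots,s_k,s'_1,\ldots,s'_{k'}]$ by inverting all $s_i$, $s'_i$, $s_i\pm s_j$, $s'_i\pm s'_j$ ($i\ne j$), and imposing the relations $\Lambda\cdot r=0$. Its homomorphisms to a field are the pairs of type $\tau$ over that field with $\Lambda\cdot r=0$.

Apply Lemma \ref{lift} to each $R_{\tau,\Lambda}$. We call the finitely many resulting triples $(\tau,\Lambda,B)$ the {\bf models}. Each carries a pair $(s,s')$ of type $\tau$ over $B$ with $\Lambda\cdot r=0$. A model is {\bf exceptional} if $T_\Lambda\subset V_\tau$ and $s\not\sim s'$ over $K_B$. Define
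$$ \cK_n:=\{k_B:(\tau,\Lambda,B)\hbox{ is an exceptional model}\}. $$

\begin{proposition}\label{criterion}
A sufficiently large prime is exceptional if and only if it has a divisor of degree one in some field of $\cK_n$.
\end{proposition}

\begin{proof}
Two $n$--tuples of units $(u_j)$, $(u'_j)$ are equivalent if and only if, for some permutation $\sigma$ and signs $\epsilon_j$, all the elements
\begin{equation}\label{eqtest}
u'_{\sigma j}u_1-\epsilon_ju'_{\sigma 1}u_j,\qquad j=1,\ldots,n,
\end{equation}
vanish. In particular, equivalence over $K_B$ is the same as equivalence over $B$, and it is preserved by homomorphisms from $B$.

Let $p$ be large and exceptional. By Lemma \ref{coset}, an isospectral inequivalent pair gives a homomorphism $R_{\tau,\Lambda}\to\FF_p$, where $T_\Lambda\subset V_\tau$. This factors through a model $B$, which must be exceptional. Its restriction to $\cO_{k_B}$ gives a divisor of degree one.

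Conversely, let $(\tau,\Lambda,B)$ be exceptional, and let $p$ be a large prime with a divisor of degree one in $k_B$. For each $(\sigma,\epsilon)$, choose a nonzero element among (\ref{eqtest}), and let $d$ be the product of these. Lemma \ref{lift} gives an inequivalent pair over $\FF_p$ with $\xi^r\in T_\Lambda\subset V_\tau$. By (\ref{Vmeaning}) and Lemma \ref{poles}, its lens spaces are isospectral.
\end{proof}

\section{Excluding the fields with a real embedding}\label{real}

We now recover a pair from the behaviour of (\ref{Pdef}) far out along a coset. Theorem \ref{main} only requires the case $q=1$ of the next result. The general case is used in \S\ref{composite}.

\begin{proposition}\label{realrigid}
Let $K$ be a field of characteristic zero in which every number field has a real embedding, and let $q\ge1$. Write the elements of $K\times\ZZ_q$ as $v=(\bar v,\hat v)$, and for a $\QQ$--linear map $\ell:K\to\RR$ put
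$$ E_\ell(v):=\xi_q^{\hat v}e^{\ell(\bar v)}. $$
Let $(s,s')$ be a pair of type $\tau$ over $K\times\ZZ_q$, such that $(\bar s,\bar s')$ is a pair of type $\tau$ over $K$. If $E_\ell(r)\in V_\tau$ for every $\ell$, then $s\sim s'$.
\end{proposition}

\begin{proof}
We are free to replace $s$ and $s'$ by equivalent tuples, and to interchange them. We will use the following consequence of Cauchy's theorem several times.
\begin{itemize}
\item[$(*)$] Suppose that functions holomorphic on a closed disc converge uniformly on its boundary to a rational function, which has no pole in the disc except possibly at the centre. Then it has no pole at the centre.
\end{itemize}

\noindent{\it Step 1: Normalisation.}
Let $W$ and $W'$ be the $\QQ$--spans of the entries of $\bar s$ and $\bar s'$. We may suppose that $\dim W\le\dim W'$, and that $1$ is an entry of $s$. Then
$$ F:=\{a\in K:aW\subset W\} $$
is a subring of $K$ contained in $W$, and so is a number field. Fix an embedding $F\subset\RR$.

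Call an entry $u$ of $s$ {\bf inner} if $\bar v/\bar u\in W$ for every entry $v$ of $s$. This holds exactly when $\bar u\in F$. Call an entry $u$ of $s'$ inner if $\bar v/\bar u\in W$ for every entry $v$ of $s'$. If $s'$ has an inner entry, we divide $s'$ by it. Then $W'\subset W$, so $W'=W$, and the inner entries of $s'$ are also those with $\bar u\in F$.

Now divide $s$ by its inner entry with $|\bar u|$ largest. This does not change $W$. Afterwards $1$ is an entry of $s$, and $|\bar u|<1$ for the other inner entries. Do the same for $s'$, if it has an inner entry.

\medskip\noindent{\it Step 2: Removing the other entries.}
Call $\ell$ {\bf generic} if $\ell(\bar\rho)\ne\pm\ell(1)$ for every coordinate $\rho$ of $r$ except the first. Then $x=E_\ell(r)$ is admissible, so $P-P'$ has no pole at $c(x_0)$.

Choose a $\QQ$--linear map $\ell_1$ which vanishes on $W$, and on no coordinate of $\bar r$ outside $W$. Replace a generic $\ell$ by $\ell+h\ell_1$, which is generic for large $h$, and let $h\to\infty$. This changes neither $x_0$ nor the terms of (\ref{Pdef}) that belong to inner entries. Every other term tends to zero uniformly on a small circle about $c(x_0)$. By $(*)$, for generic $\ell$ the difference $P-P'$ still has no pole at $c(x_0)$ when both sums are restricted to the inner entries.

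\medskip\noindent{\it Step 3: The leading term.}
Choose an $F$--linear map $\ell:K\to\RR$ with $\ell(1)=1$ and the following properties, where $u,v,v'$ range over the entries of $s$ and $s'$.
\begin{itemize}
\item[(a)] $\ell$ is generic, $\ell(\bar v)\ne0$, and $\ell(\bar v)\ne\pm\ell(\bar v')$ unless $\bar v=\pm\bar v'$.
\item[(b)] If $\bar v\notin F$, then $|\ell(\bar v)|>3$, and $|\ell(\bar v)|(1/|\bar u|-1)>2$ for all inner $u\ne1$.
\end{itemize}
Condition (a) only asks that $\ell$ be nonzero on finitely many nonzero elements. We then obtain (b) by adding a large multiple of an $F$--linear map which vanishes on $F$ and on no $\bar v\notin F$. After changing signs, we have $|v|:=\ell(\bar v)>0$ for every entry. For inner $u$, we have $\ell(\bar v/\bar u)=|v|/|u|$.

We apply Step 2 to $t\ell$, and let $t\to+\infty$. Let $S$ be the multiset of the $n$ entries of $s$. Put $X=c(x_0)Y$, where $x_0=\xi e^t$, and for inner $u$ and $v\in S$ let
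$$ y(v/u):={c(E_{t\ell}(v/u))\over c(x_0)}=\xi^{\hat v/\hat u-1}e^{t(|v|/|u|-1)}(1+o(1)),\qquad
G_u(Y):=\prod_{v\in S}{1\over Y-y(v/u)}. $$
Primed symbols will refer to $s'$. If $v\ne u$, then $y(v/u)$ tends to $0$ or $\infty$. So Step 2 shows that, for large $t$,
$$ D:=\sum_uG_u-\sum_{u}G'_{u} $$
is holomorphic on the disc $|Y-1|\le1/2$. Here the sums are over the distinct inner entries of $s$ and of $s'$. The estimates below are uniform on the boundary of this disc, where $1/(Y-y)=O(\min(1,1/|y|))$ for each $y=y(v/u)$.

Write $S=S_0\cup S_1$, where $S_0$ consists of the inner entries. Let $m$ be the multiplicity of the entry $1$, and put
$$ \beta:=\sum_{v\in S_1}(|v|-1),\qquad \kappa:=\prod_{v\in S_1}(-\xi^{1-\hat v}),\qquad M:=\kappa e^{-\beta t}. $$
By (b), we have on the whole disc
\begin{equation}\label{outer}
\prod_{v\in S_1}{1\over Y-y(v)}=M\bigl(1+O(e^{-2t})\bigr).
\end{equation}
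Therefore
$$ G_1/M\to G:=(Y-1)^{-m}Y^{m-\#S_0}. $$
For inner $u\ne1$, the factor $v=1$, and then (b), give
\begin{equation}\label{small}
G_u/M=O\bigl(e^{-t(1/|u|-1)}\bigr),\qquad\hbox{and}\qquad G_u/M=O(e^{-2t})\quad\hbox{if $S_1\ne\emptyset$}.
\end{equation}

If $s'$ has no inner entry, then $D/M\to G$, which contradicts $(*)$. So $s'$ has one, $W'=W$, and the same estimates hold for $s'$. If $\beta<\beta'$, we again have $D/M\to G$, and $\beta>\beta'$ is excluded by symmetry. Thus $D/M\to G-(\kappa'/\kappa)G'$, and $(*)$ gives
\begin{equation}\label{leading}
\beta=\beta',\qquad m=m',\qquad \kappa=\kappa'.
\end{equation}

Suppose that $S\ne S'$. Let $A$ and $A'$ be what remains of $S$ and $S'$ when their common part is removed. These multisets have the same size, and neither contains $1$. If $a=|v|$ for some $v\in A\cup A'$, then
\begin{equation}\label{gamma}
\gamma(a):=\sum_{v\in A,\ |v|=a}\xi^{\hat v-1}-\sum_{v\in A',\ |v|=a}\xi^{\hat v-1}\ne0.
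\end{equation}
Indeed, by (a) each sum runs over copies of a single element. If both sums are nonempty, the two elements are distinct and have the same component in $K$, so they give different roots of unity.

\medskip\noindent{\it Step 4: The case $W=F$.}
Here $S_1$ and $S_1'$ are empty, and $M=1$. Let $a<1$ be the largest value of $|v|$ on $A\cup A'$, and let $\delta:=e^{-t(1-a)}$. Then
$$ {G'_1\over G_1}={\prod_{v\in A}(1-y(v)/Y)\over\prod_{v\in A'}(1-y(v)/Y)}=1-{\gamma(a)\delta\over Y}+o(\delta). $$
An entry $u$ with $a<|u|<1$ is common to $S$ and $S'$. The corresponding formula for $G'_u/G_u$, together with (\ref{small}), gives
$$ G_u-G'_u=O\bigl(e^{-t(1/|u|-1)}e^{-t(1-a/|u|)}\bigr)=O\bigl(e^{-t(1-a)/|u|}\bigr)=o(\delta). $$
The terms with $|u|\le a$ are $O(e^{-t(1-a)/a})=o(\delta)$. Hence $D/\delta\to\gamma(a)G/Y$, which contradicts $(*)$.

\medskip\noindent{\it Step 5: The case $W\ne F$.}
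Here $S_1$ and $S'_1$ are nonempty. Integrate $(Y-1)^{m-1}D/M$ around the boundary of the disc. By (\ref{outer}), (\ref{small}) and (\ref{leading}), we get
$$ \prod_{v\in S_0,\ v\ne1}{1\over1-y(v)}-\prod_{v\in S'_0,\ v\ne1}{1\over1-y(v)}=O(e^{-2t}). $$
If $A\cup A'$ contains an inner entry, let $a\in(0,1)$ be the largest value of $|v|$ on such entries. Then the left hand side is $\gamma(a)e^{-t(1-a)}(1+o(1))$, which is impossible. Hence $S_0=S'_0$, and $\#S_1=\#S'_1$.

It now follows from (\ref{leading}) that $\sum|v|$ and $\sum\hat v$ take the same values on $A$ and on $A'$. For inner $u$, put $z_v:=E_{t\ell}(v/u)$. Then $\prod_Az_v=\prod_{A'}z_v$. Since
$$ Y-y(v/u)=-{z_v\over c(x_0)}\bigl(1-c(x_0)Yz_v^{-1}+z_v^{-2}\bigr), $$
we obtain
$$ {G'_u\over G_u}={\prod_{v\in A}(1-c(x_0)Yz_v^{-1}+z_v^{-2})\over\prod_{v\in A'}(1-c(x_0)Yz_v^{-1}+z_v^{-2})}. $$
Let $b$ be the smallest value of $|v|$ on $A\cup A'$, and let $\delta:=e^{-t(b-1)}$. For $u=1$, this quotient is $1-\overline{\gamma(b)}\,Y\delta+o(\delta)$, where the bar denotes complex conjugation. For $u\ne1$, it is $1+O(e^{-t(b/|u|-1)})=1+o(\delta)$. Hence $D/(M\delta)\to\overline{\gamma(b)}\,YG$, which contradicts $(*)$.

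We conclude that $S=S'$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. For an exceptional model, $\Lambda\cdot r=0$ in $K_B$, so that
$$ e^{\ell(r)}\in T_\Lambda\subset V_\tau $$
for every $\QQ$--linear $\ell:K_B\to\RR$. If $k_B$ had a real embedding, then Proposition \ref{realrigid} with $q=1$ would give $s\sim s'$. So every field of $\cK_n$ is totally imaginary, and Proposition \ref{criterion} gives the stated equivalence.

Let $L\subset\CC$ be a Galois number field containing a copy of $k_B$ for every model. A prime unramified in $L$ has a divisor of degree one in $k_B$ exactly when its Frobenius elements fix some embedding $k_B\to L$. By the Chebotarev density theorem, $\delta_n$ exists and is rational.

Let $\cP_n$ be the set of sufficiently large primes whose Frobenius class is that of complex conjugation. It has positive density, and
\begin{equation}\label{Pn}
\hbox{$p\in\cP_n$ has a divisor of degree one in $k_B$}\iff\hbox{$k_B$ has a real embedding}.
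\end{equation}
Thus every prime in $\cP_n$ is rigid, and $\delta_n<1$. This proves Theorem \ref{main}.

\section{Examples of exceptional primes}\label{examples}

We now show that $\cK_n$ can be nonempty. Ikeda's examples \cite{I80b} are obtained by deleting two entries from the list of all the units modulo $p$, taken up to sign. We adapt his device by deleting two entries from a union of cosets of a fixed subgroup.

\begin{theorem}\label{family}
Let $n=6l+4$ with $l\ge1$. Then every prime $p>13$ with $p\equiv1\pmod{12}$ is exceptional. In particular, $\delta_n\ge1/4$.
\end{theorem}

\begin{proof}
Let $w\in\FF_p$ have order $12$, so that $w^4=w^2-1$ and $w^6=-1$. Put
$$ H:=\langle w\rangle,\qquad a:=1-w,\qquad b:=aw^4,\qquad b':=aw. $$
Then
\begin{equation}\label{three}
b=w^3b',\qquad 1+b=w+w^2-w^3=w(1+b'),\qquad 1-b'=1-w+w^2=w^2(1-b).
\end{equation}
Let $U$ be the list consisting of $a,aw,\ldots,aw^5$ and $l$ copies of $1,w,\ldots,w^5$. Form $s$ by deleting one $1$ and $b$ from $U$, and $s'$ by deleting one $1$ and $b'$.

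Write $\psi(h):=c(\xi^h)$, and let
$$ \Pi(h):=\prod_{u\in U}\bigl(X-\psi(uh)\bigr),\qquad I(v):=\sum_{h\in\FF_p}{\psi(vh)\over\Pi(h)}. $$
Multiplication by $w$ permutes $U$ up to signs. So $\Pi(wh)=\Pi(h)$, and $I(v)$ depends only on $vH$. Since $\psi(h)\psi(bh)=\psi((1+b)h)+\psi((1-b)h)$, we have
\begin{align*}
\Phi_{p,s}&=\sum_{h\in\FF_p}{(X-\psi(h))(X-\psi(bh))\over\Pi(h)}\\
&={X^2\over2}I(0)-XI(1)-XI(b)+I(1+b)+I(1-b).
\end{align*}
The same formula with $b'$ in place of $b$ gives $\Phi_{p,s'}$. By (\ref{three}), the lens spaces are isospectral.

Next, we claim that $a^2\notin H$. We have $a^2=-w(2-\theta)$, where $\theta:=w+w^{-1}$ satisfies $\theta^2=3$. If $a^2\in H$, then $(2-\theta)^{12}=1$, and so $(2+\theta)^6=(2-\theta)^6$. But $(2\pm\theta)^6=1351\pm780\theta$, so $p$ divides $1560=2^3\cdot3\cdot5\cdot13$. This proves the claim.

Suppose that $ts$ and $s'$ agree up to signs and order. Then multiplication by $t$ permutes the two cosets $H$ and $aH$. It cannot interchange them, because $a^2\notin H$, so $t\in H$. In both tuples, $\pm1$ is the only class in $H$ which occurs $l-1$ times, and so $t=\pm1$. This forces $b=\pm b'$, which is false. Hence the lens spaces are not isometric.
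\end{proof}

\begin{example}
For $p=37$, $w=8$ and $l=1$, we obtain the $19$--dimensional pair
$$ L(37;4,5,6,7,8,10,11,13,14,18),\qquad L(37;3,4,5,6,7,8,10,11,13,14). $$
\end{example}

\begin{example}
The identities (\ref{three}) have a familiar meaning in plane geometry. For $w=e^{\pi i/6}$, the number $b'$ is the complex conjugate of $b$. The triangle with vertices $-1$, $1$, $b$ has base angles $15^\circ$ and $30^\circ$, and its median to the base has inclination $45^\circ$. The three identities hold because all of these angles are multiples of $15^\circ$. This configuration is defined over the totally imaginary field $\QQ(w)$, as Proposition \ref{realrigid} would lead one to expect.
\end{example}

\section{Lens spaces of dimension five}\label{five}

The spaces $L(11;1,2,3)$ and $L(11;1,2,4)$ are isospectral and not isometric \cite{I80b}. We show that such examples exist for only finitely many primes.

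\begin{theorem}\label{dimfive}
We have $\cK_3=\emptyset$. Hence, for all but finitely many primes $p$, isospectral five dimensional lens spaces of order $p$ are isometric.
\end{theorem}

For $\rho\in\CC\setminus\{0,\pm1\}$, consider the meromorphic function of $t$ given by
$$ g(\rho)=g(-\rho):={1\over2\cosh t-2\cosh\rho t}={e^{-t}\over(1-e^{-t(1-\rho)})(1-e^{-t(1+\rho)})}. $$
It has no zeros. When $\Re\rho\ge0$, put $t_\rho:=2\pi i/(1+\rho)$. Then $g(\rho')$ has a pole at $t_\rho$ exactly when $1+\rho'$ or $1-\rho'$ is an integer multiple of $1+\rho$.

\begin{lemma}\label{firstpole}
Let $\Re\rho\ge0$ and $|\rho'|\le|\rho|$. Then $g(\rho')$ has a pole at $t_\rho$ if and only if $\rho'=\pm\rho$.
\end{lemma}

\begin{proof}
We have $0<|1\pm\rho'|\le1+|\rho|<2|1+\rho|$, so the integer can only be $1$ or $-1$. The value $-1$ would give $|\rho'|=|2+\rho|>|\rho|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{dimfive}:}
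Take a model with $T_\Lambda\subset V_\tau$, and embed $K_B$ in $\CC$. We must show that $s\sim s'$. For all $t\in\CC$, we have $e^{tr}\in V_\tau$, and this point is admissible outside a discrete set of $t$. So $P$ and $P'$ have the same principal part at $2\cosh t$.

The pole of $P$ has order $3$, $2$ or at most $1$, according as $s$ has one, two or three distinct entries. So $s$ and $s'$ have the same number. If it is one, there is nothing to prove. If it is two, with $m_1=m'_1=2$, then the leading coefficients give $g(s_2/s_1)=g(s'_2/s'_1)$, and so $s\sim s'$. If it is three, then the residues give
$$ R_s=R_{s'},\qquad R_s:=\sum_{i=1}^3\prod_{j\ne i}g(s_j/s_i). $$
Assume from now on that this holds, and that $s\not\sim s'$.

Say that $z$ {\it occurs} in $s$ once for each ordered pair $i\ne j$ with $s_j=\pm zs_i$. As there are only three entries, if $z$ occurs more than once and $z^2\ne\pm1$, then $s\sim(1,z,z^2)$.

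Let $z$ have the largest modulus among the numbers occurring in $s$ or $s'$, with $\Re z\ge0$. Suppose for now that it occurs at most once in each. By symmetry, we may take $s=(1,z,v)$, so that
\begin{equation}\label{Rs}
R_s=g(z)g(v)+g(1/v)g(z/v)+g(1/z)g(v/z).
\end{equation}
By Lemma \ref{firstpole}, the only factor with a pole at $t_z$ is $g(z)$. Hence $z$ also occurs in $s'$, we may take $s'=(1,z,v')$, and $\cosh vt_z=\cosh v't_z$. Thus $v+v'$ or $v-v'$ lies in $(1+z)\ZZ$. Since $|v\pm v'|\le2|z|<2|1+z|$, we may change the signs of $v$ and $v'$ so that
\begin{equation}\label{reflect}
v+v'=1+z,\qquad v'\ne\pm v.
\end{equation}

\noindent{\it Case 1: $|z|=1$.}
All the numbers which occur have modulus one. Choose $z$ among them with the largest real part $\mu$. Then $0<\mu<1$, since the ratios cannot all be $\pm i$. Let $z$ occur $\nu$ times in $s$ and $\nu'$ times in $s'$. The same is then true of its complex conjugate $1/z$. Expanding as $t\to+\infty$ gives
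$$ 0=e^{(3-\mu)t}(R_s-R_{s'})=2(\nu-\nu')\cos(t\Im z)+o(1), $$
so $\nu=\nu'$. If $\nu\ge2$, then $s\sim(1,z,z^2)\sim s'$. If $\nu=1$, then (\ref{reflect}) holds with four numbers of modulus one, which forces $\{v,v'\}=\{1,z\}$. Both are contradictions.

\medskip\noindent{\it Case 2: $|z|>1$.}
Since $z^2$ does not occur, $z$ occurs at most once in each tuple, and (\ref{reflect}) holds. The four numbers
\begin{equation}\label{four}
v,\qquad z/v,\qquad v',\qquad z/v'
\end{equation}
have moduli between $1$ and $|z|$, and none of them is $\pm z$. Let $M$ be the largest of these moduli. Then $M\ge|1+z|/2$ and $M\ge|z|^{1/2}>1$.

Let $\rho$ be any of the numbers (\ref{four}) with modulus $M$, with its sign changed if necessary so that $\Re\rho\ge0$. By Lemma \ref{firstpole}, a factor of $R_s$ or $R_{s'}$ with a pole at $t_\rho$ is either $g(\rho)$ or $g(z)$.

We claim that $g(z)$ has no pole at $t_\rho$. Suppose that it has one. Since
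$$ |1\pm z|\le|1+z|\le2M<2|1+\rho|, $$
one of $1\pm z$ equals $\pm(1+\rho)$, and the only possibility is $z=\rho+2$. If $v=\pm\rho$, then $g(z)g(v)$ has a pole of higher order than every other term of $R_s$ and $R_{s'}$, which is impossible. The same applies to $v'$. So, by symmetry, we may take $z/v=\pm\rho$. Then (\ref{reflect}) gives
$$ \rho v'=\rho^2+4\rho+2\qquad\hbox{or}\qquad\rho v'=\rho^2+2\rho-2. $$
The first expression is $(\rho+2+\sqrt2)(\rho+2-\sqrt2)$, which has modulus greater than $M^2$. For the second, let $\alpha:=\Re\rho\in[0,M]$. Then
$$ |\rho^2+2\rho-2|^2-M^4=8(M^2-\alpha^2)+4(M^2\alpha-2\alpha+1). $$
The right hand side is concave in $\alpha$. It is positive at $\alpha=0$, and equals $4(M-1)(M^2+M-1)>0$ at $\alpha=M$. In both cases $|v'|>M$, which is a contradiction. This proves the claim.

Since the pole of $g(\rho)$ must cancel, $\pm\rho$ appears at least twice in (\ref{four}). We next exclude $vv'=\pm z$. If $vv'=z$, then $\{v,v'\}=\{1,z\}$ by (\ref{reflect}). If $vv'=-z$, then $(1+v)(1+v')=2$, so $v'=(1-v)/(1+v)$, and $|v'|\ge1$ gives $\Re v\le0$. Likewise $\Re v'\le0$, which contradicts (\ref{reflect}).

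The only coincidences left are $v=\pm z/v$ and $v'=\pm z/v'$. Thus $M=|z|^{1/2}$, and all the numbers (\ref{four}) have modulus $M$. Taking $\rho=\pm v$ and $\rho=\pm v'$ in turn shows that both coincidences hold. As $v'\ne\pm v$, we get $v'^2=-v^2$, and
$$ (1+z)^2=2vv'=\pm2iz. $$
Hence $z+1/z=-2\pm2i$, which contradicts $\Re z\ge0$.\hfill$\Box$\bigskip

Tanno \cite{T73} showed that, for closed orientable manifolds of dimension at most five, the spectrum determines whether the sectional curvature is a given constant. With the remark after Theorem \ref{main}, this gives the following.

\begin{corollary}
For all but finitely many primes $p$, every five dimensional lens space of order $p$ is determined by its spectrum among all closed orientable Riemannian manifolds.
\end{corollary}

\section{Lens spaces of composite order}\label{composite}

The coset given by Lemma \ref{coset} retains the parameters modulo $q$, and not only modulo $p$. So one prime factor from the set $\cP_n$ of \S\ref{real} is enough, whatever the other factors of $q$ may be. The integers with such a factor have density one, because $\sum_{p\in\cP_n}1/p$ diverges.

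\begin{theorem}\label{comp}
Suppose that $q$ has a prime factor $p\in\cP_n$, and that
\begin{equation}\label{distinct}
s_i\not\equiv\pm s_j\pmod p,\qquad 1\le i<j\le n.
\end{equation}
Then every lens space which is isospectral to $L(q;s)$ is isometric to it.
\end{theorem}

\begin{proof}
Let $L(q;s')$ be isospectral to $L(q;s)$. By Lemma \ref{poles}, $L(p;s)$ and $L(p;s')$ are isospectral. They are isometric because $p$ is rigid, and so $s'$ also satisfies (\ref{distinct}). Hence $(s,s')$ has type $\tau=(1,\ldots,1;1,\ldots,1)$ over both $\ZZ_q$ and $\FF_p$.

Let $r$ be its ratio vector over $\ZZ_q$, and take $\Lambda$ from Lemma \ref{coset}. Reduction modulo $p$ gives a homomorphism $R_{\tau,\Lambda}\to\FF_p$, which factors through a model $B$. Thus $p$ has a divisor of degree one in $k_B$, and by (\ref{Pn}) this field has a real embedding.

Let $(\tilde s,\tilde s')$ be the pair over $K_B$, with ratio vector $\tilde r$. Since $\Lambda\cdot\tilde r=0$, we have
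$$ \xi^re^{\ell(\tilde r)}\in\xi^rT_\Lambda\subset V_\tau $$
for every $\QQ$--linear $\ell:K_B\to\RR$. By Proposition \ref{realrigid}, the tuples with entries $(\tilde s_j,s_j)$ and $(\tilde s'_j,s'_j)$ are equivalent over $K_B\times\ZZ_q$. In particular, $s\sim s'$ over $\ZZ_q$.
\end{proof}

\begin{example}
The condition (\ref{distinct}) cannot be omitted. For every prime $p\ge7$, the spaces
$$ L(p^2;1,1+p,1+3p),\qquad L(p^2;1,1-p,1-3p) $$
are isospectral and not isometric \cite{LMR16}, \cite{DD14}. Together with Theorem \ref{dimfive}, this shows that in dimension five every large prime is rigid, while its square is exceptional.
\end{example}

\end{document}
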